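\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\w{\omega}

\begin{document}

\title{Cores under complex endowments and weak preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For exchange economies with co-owned indivisible objects, \cite{z21} gives a mechanism whose outcomes lie in both the rectified core and the refined exclusion core. That theorem assumes strict preferences, and its converse fails. We improve it on both counts by means of a smaller solution, the title core. First, a polynomial-time mechanism finds title core allocations for every endowment system and all weak preferences. Second, under strict preferences the outcomes of the mechanism are exactly the title core. The earlier cores have no such description unless NP${}={}$coNP. We also give a condition on endowments that permits a group strategy-proof selection. It is necessary whenever some agent has a private object and co-owns only public ones.
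\end{abstract}

\section{Introduction}

We consider the allocation of indivisible objects without money when any group of agents may be the joint owner of an object. The model is due to \cite{bk} (BK hereafter). Its strong core can be empty and its weak core can be inefficient, so several other cores have been proposed. The main theorem of \cite{z21} concerns two of them: the rectified core, which rests on the right to exchange, and the refined exclusion core, which rests on the right to exclude. It states that a version of the ``you request my house -- I get your turn'' (YRMH-IGYT) mechanism always selects from their intersection.

Later work has left two gaps. One is indifference. \cite{z25b} proves existence of a rectified core under weak preferences, but only in the housing market of \cite{ss}, where each agent owns one object. The other is the converse. The mechanism exhausts the exclusion core when each object is private or public, but \cite{kct} show that characterizations of this type can fail once a single object is owned by an intermediate group.

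Our \textbf{first} contribution is existence for all endowment systems and all weak preferences. We extend the rectified core to this domain so that it agrees with both earlier definitions, and we prove that it is nonempty. Co-ownership and indifference interact here. The most direct way to merge the two definitions gives an empty core, even when only two agents have ties (Example \ref{ex:empty}). The remedy is to protect an outsider's whole indifference class when leftover endowments are at stake. We obtain existence for a smaller solution, the \textbf{title core}, which also withstands blocking by exclusion.

Our \textbf{second} contribution is an exact converse. Under strict preferences, and for every endowment system, the title core equals the set of outcomes of our version of YRMH-IGYT as the order of agents varies. Changing the core is unavoidable for this purpose unless NP${}={}$coNP, because membership in each of the earlier cores is coNP-hard. Membership in the title core can be tested in polynomial time, with or without ties. With ties, however, the mechanism may miss some title core allocations (Example \ref{ex:ties}).

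We then turn to incentives. \cite{z25a} proves that cores of this kind admit no strategy-proof selection on the full domain, and that a group strategy-proof selection exists when each object is private or public. We extend the positive result to a larger class of endowment systems, which we call hierarchical. Among systems in which some agent has a private object and co-owns only public ones, these are the only systems with a group strategy-proof selection.

Section \ref{s:model} sets up the model. Sections \ref{s:rect} and \ref{s:title} define the cores. Section \ref{s:mech} gives the mechanism and the main theorem, Theorem \ref{t:main}. Section \ref{s:rel} compares the solutions, Section \ref{s:special} treats incentives, and Section \ref{s:lit} reviews earlier work. Proofs are in the appendix.

\section{The model}\label{s:model}

An economy consists of a finite set $I$ of agents, a finite set $O$ of real objects, a nonempty set of owners $C_o\subset I$ for each $o\in O$, and a preference profile. We represent receiving nothing by a personal null object $o^*_i$, whose only owner is $i$. The word ``object'' covers real and null objects. A set $C$ of agents owns $\w(C)=\{o:C_o\subset C\}$, so that $\w(C)\cap\w(D)=\w(C\cap D)$. An object is \textbf{private} if it has one owner and \textbf{public} if $C_o=I$. Inclusions are weak throughout.

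Agent $i$ has a complete and transitive preference $\succsim_i$ on $O\cup\{o_i^*\}$, and \textbf{accepts} $o$ if $o\succ_i o_i^*$. Ties are allowed unless we say that preferences are strict. An \textbf{allocation} is an injective map $\mu$ with $\mu(i)\in O\cup\{o_i^*\}$ for all $i$. Given $\mu$, the \textbf{class} of $i$ is
\[
E_i=\{o\in O\cup\{o^*_i\}: o\sim_i\mu(i)\}.
\]

A \textbf{coalition} is a nonempty set of agents. A \textbf{deviation} from $\mu$ is a coalition $C$ with an allocation $\sigma$ that all members of $C$ weakly prefer to $\mu$ and some member strictly prefers. We write $C_>$ for the members who gain and $C_\sim$ for the other members. An agent $j$ is \textbf{harmed} if $\mu(j)\succ_j\sigma(j)$. A deviation with $\sigma(C)\subset\w(C)$ is a \textbf{weak block}, and it is a \textbf{strong block} if also $C_\sim=\emptyset$. The \textbf{strong core} is the set of allocations without weak blocks, and the \textbf{weak core} is the set without strong blocks.

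\section{The rectified core under weak preferences}\label{s:rect}

\subsection{Our extension}

Fix $\mu$. A set $W$ of agents is \textbf{self-enforcing} if $E_i\subset\w(W)$ for all $i\in W$. An object $o$ is \textbf{redundant in} $S\subset I$ if some self-enforcing $W\subset S$ owns $o$ and can give its members distinct objects from their classes without using $o$. Let $R(S)$ be the set of such objects. It depends only on the classes of the agents in $S$, and it grows with $S$.

\begin{definition}\label{d:rect}
For a deviation $(C,\sigma)$, let $V=\sigma(C)\cup\bigcup_{i\in C_\sim}E_i$. The deviation is an \textbf{r-block} if
\begin{enumerate}
\item $V\subset\w(C)$;
\item $V\cap R(C_\sim)\cap E_j=\emptyset$ for every $j\notin C$.
\end{enumerate}
The \textbf{rectified core} is the set of allocations without r-blocks.
\end{definition}

Under strict preferences $V=\sigma(C)$, and condition 2 says that leftover endowments of a self-enforcing group of unaffected members are not taken from outsiders. This is the definition of \cite{z21}. In a housing market, where everyone owns and receives one real object and accepts all of them, no real object is redundant. Only condition 1 then matters, and we obtain the rectified strong core of \cite{z25b}. Strong blocks and deviations of the grand coalition are r-blocks. Hence rectified core allocations lie in the weak core and are Pareto efficient.

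\begin{theorem}\label{t:rect}
For all weak preferences and all endowment systems, some allocation belongs to the rectified core.
\end{theorem}

\subsection{Why the classes of outsiders matter}

One might prefer to write $\{\mu(j)\}$ in place of $E_j$ in condition 2. This variant also agrees with both earlier definitions, but Theorem \ref{t:rect} is false for it.

\begin{example}\label{ex:empty}
There are seven agents and five real objects. Preference tables list accepted objects only, and agent $0$ accepts nothing.
\begin{center}
\begin{tabular}{cccccc}
 & $f$ & $a$ & $b$ & $a'$ & $b'$\\ \hline
$C_o$: & $0$ & $1$ & $2,3$ & $1'$ & $2',3'$
\end{tabular}
\qquad
\begin{tabular}{cccc}
$1$ & $2,3$ & $1'$ & $2',3'$\\ \hline
$b\sim f$ & $a$ & $b'\sim f$ & $a'$\\
$a$ & $b'$ & $a'$ & $b$\\
 & $b$ & & $b'$
\end{tabular}
\end{center}
Suppose that $\mu$ is unblocked in the variant. It is efficient, so nobody receives an unacceptable real object. Agents $1$ and $1'$ receive real objects, since each could block alone.

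We claim that if $1$ does not receive $b$, then both $2$ and $3$ receive real objects. Suppose that $3$, say, receives nothing. If $1$ has $a$, then $\{1,2,3\}$ blocks by giving $b$ to $1$ and $a$ to $2$. If $1$ has $f$, then $2$ has $a$ by efficiency, and $\{0,1,2,3\}$ blocks by giving $b$ to $3$. Indeed $R(\{0,1,2\})=\{f\}$, and no outsider is assigned $f$. The same claim holds for the primed agents.

As there are only five real objects, one of $2,3,2',3'$ receives nothing. By symmetry we may therefore assume that $1$ has $b$. If $1'$ has $b'$, then $f$ is unassigned and one of $2',3'$ has nothing. Giving her $b$ and giving $f$ to $1$ is a Pareto improvement. Otherwise $2'$ and $3'$ have $a'$ and $b'$, and $1'$ has $f$. Giving $b$ to the holder of $b'$, $f$ to $1$, and $b'$ to $1'$ is again a Pareto improvement. So no allocation is unblocked.
\end{example}

\section{Two smaller cores}\label{s:title}

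\subsection{Combining exchange and exclusion}

We first recall three solutions for strict preferences. Put $C^0=C$ and $C^k=C^{k-1}\cup\{i:\mu(i)\in\w(C^{k-1})\}$. Then $C$ \textbf{controls} the objects in $\Omega(C)=\w(\bigcup_k C^k)$. Consider deviations in which the assignment of each harmed agent lies in $\Omega(C)$.
\begin{itemize}
\item The \textbf{exclusion core} of BK forbids those with $C_\sim=\emptyset$. It lies in the weak core.
\item The \textbf{refined exclusion core} of \cite{z21} also forbids those in which either (a) $C_\sim$ is self-enforcing and controls no harmed agent's assignment, or (b) $C$ is a minimal coalition with $\sigma(C)\subset\w(C)$.
\item The \textbf{consistent exclusion core} of \cite{z25a} is, by the characterization given there, the set of exclusion core allocations that stay in the exclusion core after any self-enforcing $W\subsetneq I$ leaves with its assignments. In the reduced economy an object belongs to its remaining owners, or is public if none remain.
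\end{itemize}

With ties the exclusion core can be empty even in housing markets \citep{z25b}, so the notion of control has to be adjusted. Fix a deviation $(C,\sigma)$ and let $R=R(I\setminus C_>)$. Agent $i$ \textbf{depends on} a set $D$ of agents if
\[
E_i\subset\w(D)\quad\text{and}\quad E_i\cap R\cap E_j=\emptyset\ \text{ for all } j\notin D\cup\{i\}.
\]
Now obtain $C^k$ by adding to $C^{k-1}$ the agents who depend on it, and define $\Omega(C)$ as before. Under strict preferences, classes are disjoint singletons and $\Omega(C)$ is unchanged.

\begin{definition}\label{d:comb}
A deviation $(C,\sigma)$ is a \textbf{combined block} if
\begin{enumerate}
\item every agent in $C_\sim$ depends on $C$;
\item $\mu(j)\in\Omega(C)\setminus R$ for every harmed agent $j$.
\end{enumerate}
The \textbf{combined core} is the set of allocations without combined blocks.
\end{definition}

\subsection{The title core}

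All of these cores require a complaining coalition to agree on a new allocation. This can protect an occupant who has no claim of her own.

\begin{example}\label{ex:squat}
Agents $1$ and $2$ own $a$, while $b$ and $c$ are public.
\begin{center}
\begin{tabular}{cccc}
 & $a$ & $b$ & $c$\\ \hline
$C_o$: & $1,2$ & $1,2,3$ & $1,2,3$\\ \hline
$\mu$: & $3$ & $1$ & $2$
\end{tabular}
\qquad
\begin{tabular}{ccc}
$1$ & $2$ & $3$\\ \hline
$a$ & $a$ & $a$\\
$b$ & $c$ &
\end{tabular}
\end{center}
Any deviation gives $a$ to one owner and harms $3$. The other owner has a public object. Without $3$, she can neither join as an unaffected member nor be brought under control. So $\mu$ is in the strong core and in the combined core, although both owners of $a$ want it and $3$ has given up nothing that she values.
\end{example}

We therefore let complainants name conflicting objects, and we ask occupants to justify what they hold. For $S\subset I$, let $G(S)$ be the directed graph on agents and objects with three kinds of arcs:
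\begin{enumerate}
\item $o\to i$ if $i\in C_o$;
\item $i\to o$ if $i\in S$ and $o\in E_i$;
\item $o\to i$ if $i\in S$ and $o\in E_i\cap R(S)$.
\end{enumerate}
Agents outside $S$ have no outgoing arcs. An agent $j\in S$ \textbf{has title in} $S$ if $G(S)$ contains a path from $\mu(j)$ to $j$. Under strict preferences this means that $\mu(j)$ is redundant in $S$, or that $j$ lies on a cycle of agents in $S$, each of whom holds an object owned or co-owned by the next.

Let $L(S)$ be the largest set $L$ of objects such that each object in $L$ is assigned to an agent $j$ who has title in $S$ and satisfies $E_j\subset L$. It exists because such sets are closed under union. We call its elements \textbf{locked by} $S$. Both $G(S)$ and $L(S)$ grow with $S$.

\begin{definition}\label{d:title}
A coalition $B$ \textbf{contests} $\mu$ if every $i\in B$ strictly prefers some object outside $L(I\setminus B)$ to $\mu(i)$. The \textbf{title core} is the set of uncontested allocations.
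\end{definition}

In Example \ref{ex:squat}, agent $3$ has no title in $\{3\}$, so $\{1,2\}$ contests $\mu$.

\begin{theorem}\label{t:incl}
In every economy,
\[
\text{title core}\subset\text{combined core}\subset\text{rectified core}.
\]
Under strict preferences, the combined core also lies in the refined exclusion core and in the consistent exclusion core.
\end{theorem}

\section{The YRMH-IGYT mechanism with indifferences}\label{s:mech}

The mechanism maintains a set $S$ of \textbf{settled} agents. The class $E_j$ of a settled agent is fixed for good. She holds one object from it, but may later be moved to another. In particular $G(S)$ is well defined during the procedure.

A held object \textbf{leads to} each object in its holder's class. An object is \textbf{available} if an unheld object can be reached from it by zero or more such moves, and its \textbf{distance} is the least number of moves needed. The \textbf{heirs} of an unheld object are the unsettled agents reachable from it in $G(S)$.

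\begin{center}\textbf{YRMH-IGYT}\end{center}
\begin{quote}
Initially nobody is settled. Repeat the following step until everybody is.

\textbf{Pointing.} Each unsettled $i$ points to one of her best available objects in $O\cup\{o_i^*\}$. Each held available object points to an object of smaller distance to which it leads. Each unheld object points to one of its heirs, if it has any.

\textbf{Selection.} A \textbf{chain} is a sequence of pointers $i\to o_0\to\cdots\to o_r$, $r\ge0$, with $o_r$ unheld. Follow the pointers from some unsettled agent. If the walk stops at an object without heirs, select its last chain. Otherwise the walk enters a cycle. The cycle splits into disjoint chains; select all of them.

\textbf{Execution.} In each selected chain, move the holder of $o_s$ to $o_{s+1}$ for all $s<r$, and give $o_0$ to $i$. Settle $i$, with her indifference class of $o_0$ as $E_i$.
\end{quote}

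An unsettled agent can always point, since her null object is unheld. Every cycle contains an agent, since distances fall along a chain. Thus each step settles someone. An \textbf{outcome} is the final allocation under any choice of pointers and starting agents.

Under strict preferences, an order $\rhd$ of the agents determines one run: each walk starts at the highest unsettled agent, and each unheld object points to its highest heir.

\begin{theorem}\label{t:main}
\textup{(a)} In every economy, YRMH-IGYT runs in polynomial time and all its outcomes lie in the title core.

\textup{(b)} Under strict preferences, every title core allocation is the outcome for some order $\rhd$.
\end{theorem}

Theorem \ref{t:rect} follows from Theorems \ref{t:incl} and \ref{t:main}(a). So does Theorem 3 of \cite{z21}, because every run of that mechanism is a run of ours (Appendix \ref{a:main}). That mechanism lets original owners precede other heirs, and so has fewer outcomes. For instance, the allocation it misses in Example 9 of that paper is our outcome for $1\rhd2\rhd4\rhd3$.

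To see the role of the third kind of arc, return to Example \ref{ex:empty}. We may first settle $0$, then let $1$ and $2$ take $b$ and $a$, and then let $1'$ and $2'$ take $b'$ and $a'$. Now $f$ is redundant, and the path $f\to1\to b\to3$ makes $3$ an heir of $f$. The pointers $3\to b'\to f\to 3$ give $b'$ to $3$ and move $1'$ to $f$. Agent $3'$ receives nothing. The coalition $\{0,1',2',3'\}$ cannot r-block, because it relies on $f$, which lies in the class of the outsider $1$.

\section{Relations between solutions}\label{s:rel}

By Example \ref{ex:squat}, the title core can be strictly smaller than the combined core. The two also differ in how hard they are to recognize.

\begin{proposition}\label{p:test}
An allocation is in the title core if and only if the agents can be ordered so that every object an agent strictly prefers to her assignment is locked by the set of her predecessors. This can be tested in polynomial time.
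\end{proposition}

\begin{theorem}\label{t:hard}
Let preferences be strict. Let $F$ be any solution that lies in the weak core and contains the intersection of the strong core and the combined core. Deciding whether a given allocation belongs to $F$ is coNP-hard.
\end{theorem}

The theorem covers every core defined above except the title core. Suppose that $F$ were the set of outputs of a polynomial-time algorithm as an auxiliary input of polynomial length varies, such as an order or a priority structure. Membership in $F$ would then be in NP. So none of these cores has a characterization like Theorem \ref{t:main} unless NP${}={}$coNP.

Proposition \ref{p:test} holds with ties, but Theorem \ref{t:main}(b) does not.

\begin{example}\label{ex:ties}
Consider the following economy.
\begin{center}
\begin{tabular}{cccc}
 & $a$ & $b$ & $c$\\ \hline
$C_o$: & $1,2$ & $3$ & $4$\\ \hline
$\mu$: & $1$ & $2$ & $3$
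\end{tabular}
\qquad
\begin{tabular}{cccc}
$1$ & $2$ & $3$ & $4$\\ \hline
$a$ & $a$ & $a\sim c$ & $b$\\
 & $b$ & &
\end{tabular}
\end{center}
Object $a$ is locked by $\{1\}$, and the path $b\to3\to a\to2$ shows that $b$ is locked by $\{1,2,3\}$. So $\mu$ is in the title core. The first step of a run gives $a$ to $1$, gives $a$ to $2$, or lets $3$ and $4$ trade. Only the first is compatible with $\mu$, and after it $3$ and $4$ must trade. Hence $\mu$ is not an outcome.
\end{example}

\section{Special economies and incentives}\label{s:special}

In this section preferences are strict and the endowment system is fixed. A mechanism maps preference profiles to allocations. It is \textbf{group strategy-proof} if no coalition can misreport so that all its members are weakly better off and one is strictly better off.

Call the endowment system \textbf{hierarchical} if the agents can be ordered so that every object with $s$ owners has the first $s-1$ agents among its owners. Systems with only private and public objects are hierarchical. So are systems in which one group owns everything, and systems in which a landlord co-owns each object with one tenant.

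\begin{theorem}\label{t:gsp}
\textup{(a)} If the system is hierarchical, some group strategy-proof mechanism selects from the title core.

\textup{(b)} Suppose that some agent has a private real object and owns only objects that are private or public. If the system is not hierarchical, no group strategy-proof mechanism selects from the union of the rectified core, the refined exclusion core and the consistent exclusion core.
\end{theorem}

Adding a new agent with a private object does not affect whether a system is hierarchical. The hierarchical systems are therefore exactly those that admit such a mechanism after this addition. The obstacle in part (b) is an object that its owner does not want, and the conflict disappears when leftovers cannot arise.

\begin{proposition}\label{p:nored}
Suppose that no coalition owns more real objects than it has members. On the domain where every agent accepts all real objects, some group strategy-proof mechanism selects from the title core.
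\end{proposition}

We leave open the characterization without the hypothesis in part (b), its analogue for individual strategy-proofness, and incentives under weak preferences.

\section{Related literature}\label{s:lit}

Our starting point is \cite{z21}, whose mechanism extends that of \cite{as}. Redundant endowments come from that paper, and under strict preferences our heirs are its owners and shared owners. \cite{stx} develop exchange-based cores for the same model.

\cite{z25b} introduces the requirement that a coalition own the entire class of each unaffected member, and proves existence in housing markets.\footnote{As far as we recall, an earlier version of that paper also extended exclusion rights through entire indifference classes in housing markets.} Theorem \ref{t:rect} contains that existence result. Fixing an agent's welfare while keeping her object tentative is a known device; see \cite{sv}, \cite{am} and \cite{jm}. Our addition is the third kind of arc, which decides who inherits a leftover object when settled agents are indifferent to it.

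\cite{z25a} proves that the consistent exclusion core is nonempty under strict preferences. That paper also proposes a further refinement, which admits an unaffected member whenever the coalition owns her assignment. Condition 1 of Definition \ref{d:comb} follows this idea, though we make no formal comparison with that refinement. The conflict between such cores and strategy-proofness is also due to \cite{z25a}. What Theorem \ref{t:gsp} adds is the boundary. Proposition \ref{p:nored} allows overlapping groups of owners, whereas \cite{ip} obtain group strategy-proof core selections when the groups partition the agents. Both of our mechanisms are hierarchical exchange rules of \cite{pa}.

For private and public objects, BK, \cite{z21} and \cite{kct} characterize the exclusion core by trading algorithms, and \cite{kct} give a simple membership test. They also show that their algorithms do not characterize it on larger domains. Theorem \ref{t:hard} gives an obstruction on the full domain that applies to all polynomial-time algorithms.

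\appendix

\section{Proof of Theorem \ref{t:incl}}

\paragraph{The title core lies in the combined core.}
Let $\mu$ be in the title core, and suppose that $(C,\sigma)$ is a combined block. Let $B\supset C_>$ be the set of all agents who gain at $\sigma$, and put $L=L(I\setminus B)$. Since $B$ does not contest $\mu$, some $i\in B$ has $\sigma(i)\in L$. The $|L|$ occupants of $L$ at $\mu$ are outside $B$, so one of them, $j$, has $\sigma(j)\notin L$. As $E_j\subset L$ and $j\notin B$, she is harmed. She has title in $I\setminus B$, so $G(I\setminus C_>)$ contains a path from $\mu(j)$ to $j$.

By condition 2, $\mu(j)\notin R$ and there is a least $k$ with $\mu(j)\in\w(C^k)$. We have $j\notin C^k$. Indeed, $j\notin C$ because she is harmed, and entering at a stage $\ell\le k$ would require $\mu(j)\in\w(C^{\ell-1})$.

Since $\mu(j)\notin R$, the first agent on the path owns $\mu(j)$ and lies in $C^k$. Consider a segment $x\to o\to y$ of the path with $x\in C^k$. Having an outgoing arc, $x$ is not in $C_>$, so she depends on $C^\ell$ for some $\ell\le k$. Either $y$ owns $o\in E_x$, or $o\in E_x\cap R\cap E_y$. In both cases $y\in C^\ell\cup\{x\}\subset C^k$. The path thus never reaches $j$, a contradiction.

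\paragraph{The combined core lies in the rectified core.}
Let $(C,\sigma)$ be an r-block. We may assume that each outsider keeps her assignment unless it is in $\sigma(C)$, in which case she receives nothing. Suppose that $o\in V\cap R$, with witness $W\subset I\setminus C_>$. Then $W\cap C\subset C_\sim$. This set owns $o$, is self-enforcing by condition 1 of Definition \ref{d:rect}, and can be served without $o$. Hence $V\cap R\subset R(C_\sim)$. Definition \ref{d:rect} now implies that each agent in $C_\sim$ depends on $C$. A harmed agent $j$ is an outsider with $\mu(j)\in V\cap E_j$, so $\mu(j)\in\w(C)\setminus R$. Thus $(C,\sigma)$ is a combined block.

\paragraph{The refined exclusion core.}
Let preferences be strict, and let $(C,\sigma)$ be a deviation forbidden by this core. In each case of its definition $\mu(C_\sim)\subset\w(C)$, which gives condition 1 of Definition \ref{d:comb}. It remains to rule out that a harmed $j$ has $\mu(j)\in\w(W)$ for a self-enforcing $W\subset I\setminus C_>$.

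Suppose so. Then $A=W\cap C$ is a self-enforcing subset of $C_\sim$. We have $W\cap C^k\subset A^k$ by induction: if $x\in W$ enters at stage $k$, then $\mu(x)\in\w(W\cap C^{k-1})\subset\w(A^{k-1})$. Therefore $\mu(j)\in\Omega(A)\subset\Omega(C_\sim)$, and in particular $A\ne\emptyset$. This excludes both $C_\sim=\emptyset$ and case (a). It also excludes case (b), because $A\subsetneq C$ and $\sigma(A)=\mu(A)\subset\w(A)$.

\paragraph{The consistent exclusion core.}
Suppose that after a self-enforcing, possibly empty, set $W$ leaves, a coalition $D$ exclusion blocks via $\sigma$. Extend $\sigma$ by $\mu$ on $W$, and put $C=D\cup W$. Then $C_>=D$, and condition 1 of Definition \ref{d:comb} holds.

Compute $D^0,D^1,\dots$ in the reduced economy. For a harmed $j$, let $k$ be least such that $D^k$ owns $\mu(j)$ there. As above $j\notin D^k$, so $D^k$ owns no public object of the reduced economy. Hence, for $\ell\le k$, any object owned there by $D^\ell$ has all its original owners in $D^\ell\cup W$ and at least one in $D^\ell$. By induction on $\ell\le k$, it follows that $D^\ell\subset C^\ell$ and that $D^\ell$ is disjoint from every self-enforcing subset of $I\setminus D$. Thus $\mu(j)\in\Omega(C)\setminus R$, and $(C,\sigma)$ is a combined block. \qed

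\section{Proof of Theorem \ref{t:main}}\label{a:main}

\begin{lemma}\label{l:inv}
After every step, $G(S)$ contains a path from each held object to its holder.
\end{lemma}

\begin{proof}
Assume the claim before a step that enlarges $S$ to $S'$. Since $G(S)\subset G(S')$, only objects on the selected chains need attention. In a chain $i\to o_0\to\cdots\to o_r$, let $j_s$ be the old holder of $o_s$ for $s<r$.

\textbf{Case 1: a cycle is selected.} Each pointer can be replaced by a path in $G(S')$. The pointer $i\to o_0$ is an arc. For $o_s\to o_{s+1}$, take the path from $o_s$ to $j_s$ given by the hypothesis, followed by the arc $j_s\to o_{s+1}$. The pointer from $o_r$ to an heir comes from a path by definition. So all objects of the cycle and all their new holders lie on one closed walk, which proves the claim.

\textbf{Case 2: $o_r$ has no heir.} Let $Z$ consist of $o_r$ and all vertices reachable from it in $G(S)$, and put $W=Z\cap I$. Then $W\subset S$. By the first two kinds of arcs, $W$ owns every object in $Z$ and is self-enforcing. Every available object in $Z$ is redundant in $S$, because shifting holders along a shortest route to an unheld object frees it while keeping everyone in her class.

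All of $o_0,\dots,o_r$ are available, and $o_r\in Z$. If $o_{s+1}\in Z$, then it is redundant, so $G(S)$ has the arcs $o_{s+1}\to j_s\to o_s$ and $o_s\in Z$. Hence every object of the chain is redundant in $S$. In $G(S')$ each has an arc of the third kind to its new holder.
\end{proof}

\paragraph{Part (a).}
Let $\mu$ be an outcome and $B$ a coalition. Consider the first step that settles a member $i$ of $B$. At its start, let $S\subset I\setminus B$ be the set of settled agents and $U$ the set of unavailable objects. Every object in $U$ is held, and its holder's class lies in $U$. Only holders of available objects are moved, so by induction the objects in $U$ stay unavailable and keep their holders to the end. By Lemma \ref{l:inv}, these holders have title in $S$ at $\mu$. Hence $U\subset L(S)\subset L(I\setminus B)$. Every object that $i$ strictly prefers to $\mu(i)$ is in $U$, so $B$ does not contest $\mu$.

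There are at most $|I|$ steps. To compute $R(S)$, let $W_o$ be the set of agents reachable from $o$ by arcs of the first two kinds. Every self-enforcing subset of $S$ that owns $o$ contains $W_o$, and $W_o$ is itself such a set if $W_o\subset S$. So $o\in R(S)$ exactly when $W_o\subset S$ and $W_o$ can be matched within its classes without $o$. This is a bipartite matching problem. All other operations are graph searches.

\paragraph{Part (b).}
Under strict preferences the available objects are the unheld ones. Moreover, an arc of the third kind goes from an object to its occupant, and that object can be entered only from its occupant. A path without repeated vertices can therefore use such an arc only as its first arc, and these arcs do not affect heirs.

Let $\mu$ be in the title core. We build $\rhd$ block by block. Suppose that the blocks chosen so far form $S\ne I$, and that the run settles them with their assignments under $\mu$. Let $Z$ be the set of agents $x\notin S$ for whom $\mu(x)$ is the best unheld object. For $x,y\notin S$, write $x\Rightarrow y$ if $y$ is an heir of $\mu(x)$.

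We claim that $Z$ contains a cycle of $\Rightarrow$, possibly a loop, or an agent without successors. This is clear if $Z=I\setminus S$. Otherwise $B=I\setminus(S\cup Z)$ is a coalition, and each of its members prefers some unheld object to her assignment. Since $B$ does not contest $\mu$, some unheld object is locked by $S\cup Z$. Its occupant $j$ at $\mu$ is in $Z$ and has title in $S\cup Z$. Take a shortest path from $\mu(j)$ to $j$ in $G(S\cup Z)$. If it uses only the first two kinds of arcs, its agents outside $S$ form a cycle of $\Rightarrow$ in $Z$. If not, $\mu(j)$ is owned by a self-enforcing subset of $S\cup Z$. Then every $\Rightarrow$-walk from $j$ stays in $Z$, and the claim again follows.

Let the next block $K$ be a single agent in $Z$ without successors, if there is one. She starts the next walk and takes her assignment, which has no heir. Otherwise let $K$ be a shortest cycle in $Z$, ordered arbitrarily. By minimality each $x\in K$ has exactly one successor in $K$. As $K$ ranks above all other unsettled agents, that successor is the highest heir of $\mu(x)$. So the next step settles exactly $K$, with the assignments under $\mu$. Repeating the construction gives $\rhd$. \qed

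\paragraph{The mechanism of \cite{z21}.}
That mechanism keeps, for each remaining object, a set of remaining owners and shared owners. The object points to a member of this set, or to nobody if it is empty. When a cycle is removed, every set that meets it is enlarged by the sets of the objects in the cycle, and departing agents are deleted. The only other removals are of an agent whose favorite remaining object is null or points to nobody; she is simply deleted from all sets. Sets of heirs start at $C_o$ and obey the same updates, so the two families coincide. Each removal is thus a step of our mechanism.

\section{Proofs for Sections \ref{s:rel} and \ref{s:special}}

\begin{proof}[\textbf{Proof of Proposition \ref{p:test}}]
Given such an order and a coalition $B$, the predecessors of the first member of $B$ lie in $I\setminus B$. Every object she strictly prefers to her assignment is therefore in $L(I\setminus B)$, so $B$ does not contest. Conversely, build a list by repeatedly appending any agent whose strictly preferred objects are all locked by those already listed. If this stops early, the unlisted agents contest the allocation.

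This procedure is the test. To compute $L(S)$, start with the assignments of the agents who have title in $S$, and repeatedly delete $\mu(j)$ if $E_j$ is not contained in the current set.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:hard}}]
Take a formula in conjunctive normal form with at least one clause and no empty clause. Create an \emph{active} agent for each clause and for each of the two literals of each variable. Create the following \emph{prizes}:
\begin{itemize}
\item for each clause $c$ and literal $\ell\in c$, an object $p_{c,\ell}$ owned by $\ell$ together with all clause agents;
\item for each variable $x$, an object $q_x$ owned by all clause agents.
\end{itemize}
Each prize has its own \emph{tenant}, an additional agent who accepts only that prize. Each active agent has her own \emph{fallback} object, which is public. Clause $c$ accepts the prizes $p_{c,\ell}$, in any order, followed by her fallback. Each of the literals $x$ and $\neg x$ accepts $q_x$ followed by her fallback. Let $\mu$ give the prizes to their tenants and the fallbacks to the active agents.

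If the formula is satisfiable, the clause agents and the true literals strongly block $\mu$. Each clause $c$ takes $p_{c,\ell}$ for a true $\ell$, and each true literal takes the prize of its variable. So $\mu\notin F$.

Conversely, let $(C,\sigma)$ be a weak block or a combined block. An agent who gains is active and receives a prize. Its tenant is harmed, so $C\ne I$ and $C$ owns no fallback. Hence every active member of $C$ gains.

Let $p$ be a prize received by such a member. We claim that $C_p\subset C$. For a weak block this is immediate. For a combined block, take the least $k$ with $p\in\w(C^k)$. The tenant of $p$ is not in $C^k$, so $C^k$ owns no fallback and $C^k\setminus C$ contains no active agent. This proves the claim.

It follows that all clause agents are in $C$, and that each clause $c$ receives some $p_{c,\ell}$ with $\ell\in C$. The literals $x$ and $\neg x$ are not both in $C$, since both would need $q_x$. Making the literals in $C$ true satisfies the formula. Thus $\mu\in F$ exactly when the formula is unsatisfiable.
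\end{proof}

The positive incentive results use the following theorem of \cite{pa}, in the formulation of \cite{pu}.

\begin{quote}
Let there be at least as many objects as agents, and let agents rank all objects strictly. At each partial matching $\nu$ that leaves someone unmatched, let each unmatched object point to an unmatched agent. Assume \textbf{persistence}: if $o$ points to $i$ at $\nu$, and both are unmatched at $\nu'\supset\nu$, then $o$ points to $i$ at $\nu'$. Then the top trading cycles mechanism with these pointers is group strategy-proof.
\end{quote}

By persistence, cycles may be cleared one at a time. We apply the theorem with the null objects of others placed at the bottom of each ranking; nobody ever points to these. At a partial matching, reachability and heirs refer to the arcs from objects to their owners and from matched agents to their objects.

Fix an order $\rhd$. For $D\subset I$, the \textbf{search from} $D$ examines agents one at a time. It takes the highest unexamined agent who is in $D$ or is an owner of an examined agent's object. If there is none, it takes the highest unexamined agent. It returns the first unmatched agent it meets. It returns the same agent at every larger matching that leaves her unmatched.

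\begin{proof}[\textbf{Proof of Theorem \ref{t:gsp}(a)}]
Let $\rhd$ be the order in the definition of a hierarchical system. Call the agent returned by the search from $\emptyset$ the \emph{leader}.

We first show that the leader is an heir of any object $o$ with at least two heirs. Let $W$ be the set of agents reachable from $o$, and $P$ the longest initial segment of $\rhd$ contained in $W$. Let $Z\subset W$ consist of $P$ and the agents reachable from $P$. By the hierarchy, $o$ and each object reachable from it have at most one owner outside $P$. If all of $Z$ were matched, paths from $o$ to heirs would avoid $Z$ and so could never branch. Then $o$ would have at most one heir. Hence $Z$ contains an unmatched agent.

The search does not leave $Z$ before exhausting it. Passing to an owner stays within $Z$. When no such move exists, the examined set is closed under reachability, so either it contains $Z$ or the highest unexamined agent is in $P$. The leader is therefore in $Z$, and is an heir of $o$.

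Let each object with exactly one heir point to her, and let all other objects point to the leader. These pointers are persistent. A sole heir remains the sole heir while she is unmatched. An object without heirs never acquires one. A leader who is an heir remains both leader and heir while she is unmatched. So the resulting mechanism is group strategy-proof.

It remains to show that it is a run of YRMH-IGYT. A cycle in which every object has an heir is a step of that mechanism. Any other cycle has the form $f\to i_1\to o_1\to i_2\to\cdots\to i_r\to f$, where $f$ has no heir and $i_1$ is the leader. Each $o_s$ points to an agent other than the leader, so its only heir is $i_{s+1}$. In YRMH-IGYT we can let $i_r$ take $f$. Then $o_{r-1}$ has no heir and $i_{r-1}$ can take it, and so on. Theorem \ref{t:main}(a) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:gsp}(b)}]
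Let $0$ be the agent in the hypothesis and $f$ her private real object. Try to order $I\setminus\{0\}$ as follows. When $X$ is the set of agents not yet listed, append one who belongs to every set $C_o\cap X$ with at least two elements. If this always succeeds, placing $0$ last shows that the system is hierarchical. So for some $X$ these sets have empty intersection. Take a minimal subfamily $A_1,\dots,A_m$ with empty intersection. Then $m\ge2$, and there are two possibilities.
\begin{itemize}
\item If $m=2$, there are objects $a,b$ and agents $1,2,3,4\in X$ such that, among these four, $a$ is owned exactly by $1,2$ and $b$ exactly by $3,4$.
\item If $m\ge3$, choose for $i=1,2,3$ an agent $i$ in every set except $A_i$. There are then objects $a_1,a_2,a_3$ such that, among these three, $a_i$ is owned exactly by the two agents other than $i$.
\end{itemize}
Let all other agents, including $0$, accept nothing, and let $N$ be the set of these agents. We write a report as the list of its accepted objects.

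Suppose that a mechanism as in the statement exists. Its outcomes are efficient. It is strategy-proof and also \emph{nonbossy}: an agent whose change of report leaves her own assignment unchanged does not change the allocation. Otherwise she could help another agent by switching in one of the two directions. We also use the following fact.
\begin{quote}
$(*)$ If $C_a\setminus N=\{j,k\}$, and both accept $a$ and nothing outside $\{a,f\}$, then one of them receives $a$.
\end{quote}
Otherwise one of them, say $k$, receives nothing, and $W=N\cup\{j\}$ is self-enforcing. Giving $a$ to $k$, and nothing to its former holder, is an r-block by $W\cup\{k\}$. It also falls under case (a) of the refined exclusion core, since $k$ holds nothing and so $a\notin\Omega(W)$. Finally, $k$ owns $a$ privately once $W$ leaves, so the allocation is not in the consistent exclusion core. This proves $(*)$.

\textbf{Case $m=2$.} At $(fa,fa,fb,fb)$ someone receives $f$, say $1$. At $(bf,fa,fb,fb)$, object $b$ goes to $3$ or $4$ by $(*)$, so $1$ receives $f$ by strategy-proofness. She and the holder of $b$ would both gain by swapping, a contradiction.

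\textbf{Case $m\ge3$.} Suppose that $k$ reports a list $Q$ without $f$, and that the other two agents rank $f$ first. One of those two receives $f$. By strategy-proofness, which one does not depend on the rest of their lists. Call her $w_k(Q)$. For $i\ne k$, nonbossiness gives
\[
w_k(\emptyset)=w_k(a_k)=w_k(a_ka_i)=w_k(a_i).
\]
For the middle equality, let the others report $f$; then $k$ receives $a_k$ under both lists. For the outer equalities, let the others report $fa_k$. By $(*)$ and efficiency, $k$ then receives nothing under the first two lists and $a_i$ under the last two.

Say that $1$ receives $f$ at $(f,f,f)$. Nonbossiness gives $w_2(\emptyset)=w_3(\emptyset)=1$, and hence $w_2(a_1)=w_3(a_1)=1$. At $(a_1f,a_1,a_1)$, object $a_1$ goes to $2$ or $3$ by $(*)$, say to $2$. Now consider $(a_1f,fa_1,a_1)$. Agent $1$ does not receive $a_1$, by $(*)$, but could obtain $f$ by reporting $f$. So she receives $f$. Agent $2$ could obtain $a_1$ by reporting $a_1$, so she receives $a_1$. These two agents would both gain by swapping, a contradiction.
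\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:nored}}]
Let each object $o$ point to the agent returned by the search from $C_o$. These pointers are persistent, and $o$ points to an heir whenever it has one. By Theorem \ref{t:main}(a), it suffices to show that every object in a cleared cycle has an heir.

A null object is requested only by its owner, who is its heir. While a real object $o$ is unmatched, nobody has taken a null object. If $o$ had no heir, the set $W$ of agents reachable from it would hold $|W|$ real objects in $\w(W)$ and would also own $o$. This contradicts the hypothesis.
\end{proof}

\end{document}
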